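\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\LL{\mathcal L}
\def\QQ{\mathcal Q}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of long range order\\ in an atomistic model for solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-range interaction among dislocations is the main obstacle to proving that a crystal stays ordered at positive temperature. For the three-dimensional Ariza-Ortiz model, Giuliani and Theil overcame it by a cluster expansion. We give a short, self-contained proof of their theorem, under the same hypotheses, that uses no expansion. The weight of a dislocation configuration is a local Gaussian times a positive definite function, and the latter contains the whole elastic interaction. By a Ginibre-type inequality, erasing it can only lower the order parameter. What remains is controlled by a Peierls estimate.
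\end{abstract}

\section{Introduction}

A crystal breaks a continuous symmetry, and there are few ways of proving that such a symmetry remains broken at positive temperature. For spin systems the classical tools are infrared bounds \cite{FSS76} and, in the Abelian case, duality followed by an expansion in the topological defects \cite{FS82,Gu80,KK86}. More recent approaches to rotators use unpredictable paths \cite{GS22} or an infrared bound for Villain interactions \cite{Ha26}. For models of solids, orientational order was obtained in \cite{Au15,HMR14} and, for a mesoscopic gas of dislocation lines, in \cite{BCHMR19}.

Positional order in the presence of dislocations was established by Giuliani and Theil \cite{GT22}, for a lattice model due to Ariza and Ortiz \cite{AO05}. Two features separate this model from a rotator model. The energy of a bond sees only its elongation, so that linearized rotations cost nothing and grains can form. Moreover, the energy of the dislocation cores is an arbitrary even function with a quadratic lower bound. The proof in \cite{GT22} is the only one we know of. It identifies the interaction among dislocations by a Hodge decomposition, and then treats it by a sine-Gordon transformation, a cluster expansion and Jensen's inequality.

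\medskip

In this paper we show that the interaction can simply be discarded. After the displacements have been integrated out, the charge $q$ of the dislocations has a weight of the form
\[
e^{-\alpha\|q\|^2}P(q),
\]
where $\alpha$ is proportional to the inverse temperature and $P$ is positive definite, that is, an average of cosines. The factor $P$ collects the elastic interaction and the non-Gaussian part of the core energy. The latter is positive definite at low temperature just because its value at zero outweighs the sum of all its other values. The observable is a cosine too, and cosines are positively correlated under a Gaussian measure on a lattice. For a lower bound we may therefore replace $P$ by $1$. Distinct dislocation loops then interact only by exclusion, and a Peierls estimate concludes the proof. No expansion, no Hodge theory and no decay estimate on a Green function are needed.

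The tools we use are known. The correlation inequality, Lemma \ref{lem.corr}, is stated by Regev and Stephens-Davidowitz \cite[Corollary 2.2]{RS17}. It belongs to the family introduced by Ginibre \cite{Gi70} and developed for Coulomb systems by Fr\"ohlich and Park \cite{FP78}. To our knowledge, the idea of trading a Coulomb interaction among defects for a local one by a correlation inequality goes back to Guth's work on $U(1)$ gauge theory \cite{Gu80}. The separation of spin waves from dislocations, and the use of a local slip surface for each loop, are taken from \cite{GT22}, which follows \cite{FS82,KK86}. Our contribution is the observation that one comparison removes both the elastic interaction and the general core energy, after which no expansion is required. Every ingredient of the main theorem is proved below.

\medskip

Sect.~\ref{sec.model} recalls the model and Sect.~\ref{sec.main} states the theorem. Sect.~\ref{sec.tools} contains two lemmas, and Sect.~\ref{sec.proof} the proof. The appendix, which the proof does not use, recovers the finer information obtained in \cite{GT22}.

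\section{The Ariza-Ortiz model}\label{sec.model}

The face-centered cubic lattice $\LL\subset\R^3$ is generated by three unit vectors $b_1,b_2,b_3$ with $b_i\cdot b_j=1/2$ for $i\ne j$. In particular, $|b|^2$ is a positive integer for each $b\in\LL\setminus\{0\}$. The dual lattice $\LL^*$ consists of the vectors $v$ with $v\cdot\LL\subset2\pi\Z$. An \emph{edge} joins two sites at distance $1$, that is, two sites that differ by $\pm b_i$ or by $b_i-b_j$. A \emph{face} is a triangle formed by three edges. We work in the box
\[
\Lambda=\{n_1b_1+n_2b_2+n_3b_3:\ n_i\in\Z,\ \lfloor -N/2+1\rfloor\le n_i\le\lfloor N/2\rfloor\}.
\]
Let $E$ and $F$ be the sets of edges and of faces with at least one vertex in $\Lambda$. Each is counted once, with a fixed orientation.

A \emph{displacement} is a map $u:\LL\to\R^3$ vanishing outside $\Lambda$. A \emph{slip field} assigns to each oriented edge a vector $\sigma(x,y)=-\sigma(y,x)\in\LL$, and vanishes on the edges with both endpoints outside $\Lambda$. The elastic energy is
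\[
H_{\mathrm{AO}}(u,\sigma)=\frac12\sum_{(x,y)\in E}\big[(u(y)-u(x)-\sigma(x,y))\cdot(y-x)\big]^2 .
\]
We write
\[
\dd v(x,y)=v(y)-v(x),\qquad \dd\sigma(x_1,x_2,x_3)=\sigma(x_1,x_2)+\sigma(x_2,x_3)+\sigma(x_3,x_1).
\]
The energy is unchanged by the gauge transformations $(u,\sigma)\mapsto(u+v,\sigma+\dd v)$, where $v$ is an $\LL$-valued displacement. So is the \emph{charge} $q=\dd\sigma$, which describes the dislocations and is supported in $F$. The charges form a group
\[
\QQ=\{\dd\sigma:\ \sigma\text{ is a slip field}\}\subset\LL^F,
\]
on which we use the Euclidean norm $\|q\|^2=\sum_{f\in F}|q(f)|^2$.

\section{Main result: Long-range positional order}\label{sec.main}

The core energy is $W(q)=\sum_f w(q(f))$, where\footnote{The condition $w(0)=0$ is implicit in \cite{GT22}, where the sum runs over all the faces of $\LL$.}
\begin{equation}\label{eq.w}
w(0)=0,\qquad w(b)=w(-b)\ge w_0|b|^2\quad(b\in\LL)
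\end{equation}
for some $w_0>0$. Let $\mathcal S$ contain one slip field of each charge $q\in\QQ$. The Gibbs expectation of a gauge invariant observable $\varphi$ is
\[
\mathbb E_{\beta,\Lambda}(\varphi)=\frac1{Z_{\beta,\Lambda}}\sum_{\sigma\in\mathcal S}\int_{(\R^3)^\Lambda}du\;e^{-\beta(H_{\mathrm{AO}}(u,\sigma)+W(\dd\sigma))}\,\varphi(u,\sigma),
\]
with $Z_{\beta,\Lambda}$ the normalization. For $v_0\in\LL^*$, positional order is measured by
\[
c_{\beta,\Lambda}(v_0;x)=\mathbb E_{\beta,\Lambda}\big(\cos(u(x)\cdot v_0)\big),\quad
c_{\beta,\Lambda}(v_0;x,y)=\mathbb E_{\beta,\Lambda}\big(\cos((u(y)-u(x))\cdot v_0)\big).
\]

\begin{thm}\label{thm.main}
For each $v_0\in\LL^*$ there exist $C,\beta_0>0$, depending only on $v_0$ and $w_0$, such that
\[
c_{\beta,\Lambda}(v_0;x)\ge e^{-C/\beta},\qquad c_{\beta,\Lambda}(v_0;x,y)\ge e^{-C/\beta}
\]
for all $\beta>\beta_0$, all boxes $\Lambda$ and all $x,y\in\LL$.
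\end{thm}

Taking $\liminf_{\Lambda\to\LL}$ gives the main theorem of Giuliani and Theil \cite[Theorem 3.1]{GT22}. The bounds above also hold in finite volume, and without the restriction that $|x-y|$ be large. They follow from the more precise Theorem \ref{thm.refined} below.

Throughout, $K$ and $c$ denote positive absolute constants, which may change from one occurrence to the next.

\section{Lattice Gaussians and slip surfaces}\label{sec.tools}

\subsection{A correlation inequality}

Given $\alpha>0$, let $\nu$ be the probability measure on $\QQ$ defined by
\[
\nu(q)=Z^{-1}e^{-\alpha\|q\|^2}.
\]
We use the same letter for its expectation. A \emph{phase} is an additive map $\QQ\to\R/2\pi\Z$.

\begin{lem}[\cite{RS17}]\label{lem.corr}
Any two phases $\theta,\phi$ satisfy $\nu(\cos\theta\cos\phi)\ge\nu(\cos\theta)\,\nu(\cos\phi)$.
\end{lem}

\begin{proof}
We use Ginibre's duplication of variables. The group $\QQ$ has a basis, being a subgroup of $\LL^F$, so we can lift $\theta$ and $\phi$ to real-valued additive maps. Put
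\[
\Psi(p)=e^{-\alpha\|p\|^2/2}\sin\tfrac{\theta(p)}2\,\sin\tfrac{\phi(p)}2 .
\]
By the parallelogram law and the identity $\cos a-\cos b=-2\sin\frac{a+b}2\sin\frac{a-b}2$, the covariance of $\cos\theta$ and $\cos\phi$ equals
\[
\frac12\sum_{q,q'}\nu(q)\nu(q')\big(\cos\theta(q)-\cos\theta(q')\big)\big(\cos\phi(q)-\cos\phi(q')\big)
=\frac2{Z^2}\sum_{q,q'}\Psi(q+q')\Psi(q-q').
\]
The pair $(q+q',q-q')$ runs exactly once over the pairs of elements of $\QQ$ that are congruent modulo $2\QQ$. Hence the last sum is $\sum_{X\in\QQ/2\QQ}\big(\sum_{p\in X}\Psi(p)\big)^2\ge0$.
\end{proof}

\subsection{Local slip surfaces}

In the coordinates $(n_1,n_2,n_3)$, the lattice $\LL$ becomes $\Z^3$, with its unit squares and unit cubes. We call an edge \emph{straight} if it is parallel to some $b_i$. Every other edge is the \emph{diagonal} $\{x+b_i,x+b_j\}$ of a unique square $\{x,x+b_i,x+b_j,x+b_i+b_j\}$, and cuts it into two faces. The remaining faces, which we call \emph{inner}, have the form $\{x+b_1,x+b_2,x+b_3\}$ or $\{x-b_1,x-b_2,x-b_3\}$. Together with $x$, an inner face spans a tetrahedron that lies in a cube and whose other three faces are halves of squares.

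Two faces are \emph{adjacent} if they lie in a common cube. The \emph{components} of $q\in\QQ$ are the restrictions of $q$ to the connected components of its support. Part (b) of the next lemma is a form of the Poincar\'e lemma used in \cite{KK86,GT22}.

\begin{lem}\label{lem.fill}
{\rm(a)} If a slip field satisfies $\dd\sigma=0$, then $\sigma=\dd v$ for an $\LL$-valued displacement $v$.

{\rm(b)} Let $\gamma$ be a component of $q\in\QQ$, and let $m=\|\gamma\|^2$. Then $\gamma=\dd\tau$ for a slip field $\tau$ that satisfies $\sum_e|\tau(e)|\le Km^2$ and is supported within distance $Km$ of $\supp\gamma$. In particular, $\gamma\in\QQ$.
\end{lem}

\begin{proof}
(a) The circulation of $\sigma$ around each square vanishes, so $\sigma=\dd v$ on the straight edges for some $v:\LL\to\LL$. Since $\dd\sigma=0$, the same holds on the diagonals. Finally, $v$ is constant on the connected set $\Lambda^c$, and we subtract this constant.

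(b) Being of the form $\dd\sigma$, the charge $q$ has zero total flux out of each cube and each tetrahedron. So does $\gamma$, because in any given cube it coincides either with $q$ or with $0$.

We first define $\tau$ on the straight edges. The centers of the cubes with a vertex in $\Lambda$ form a box $\Lambda'$ of the dual cubic lattice. Its bonds cross the squares with a vertex in $\Lambda$, and its plaquettes are crossed by the straight edges in $E$. Assign to each bond the flux of $\gamma$ through the square it crosses. This is a divergence-free $\LL$-valued current in $\Lambda'$, of $\ell^1$ norm at most $\sum_f|\gamma(f)|\le m$. Each of its three integer coordinates is therefore a sum of unit currents along closed paths, which run in its support and have total length at most $Km$.

Consider one of these paths, of length $\ell$. Its steps can be sorted by axis through at most $\ell^2$ exchanges of two consecutive steps along different axes. Each exchange moves the path across a plaquette within $\ell$ steps of its starting point, and this plaquette belongs to $\Lambda'$ because $\Lambda'$ is a box. The sorted path only goes back and forth along three lines, so it carries no current. Thus the whole current is the boundary of an $\LL$-valued combination of plaquettes of $\Lambda'$, of $\ell^1$ norm at most $Km^2$. Transfer each coefficient to the straight edge that crosses the plaquette. The resulting $\tau$ vanishes off $E$, and its circulation around each square is the flux of $\gamma$ through that square.

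Next, define $\tau$ on the diagonal of each square so that $\dd\tau=\gamma$ on one half of the square. The equality then holds on the other half too. It also holds on the inner faces, because $\dd\tau-\gamma$ has zero flux out of each tetrahedron. The bounds on the size and support of $\tau$ are preserved, with a larger $K$.

It remains to check that $\tau$ vanishes on a diagonal with both endpoints outside $\Lambda$. As $\Lambda$ is a box, a third vertex of the square lies outside $\Lambda$. On the face formed by these three vertices $\gamma$ vanishes, and $\tau$ vanishes on its two straight sides. So it vanishes on the diagonal.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

For $e=(x,y)\in E$, set
\[
Du(e)=(u(y)-u(x))\cdot(y-x),\qquad s_\sigma(e)=\sigma(x,y)\cdot(y-x).
\]
We regard $D$ as a linear map $(\R^3)^\Lambda\to\R^E$ between Euclidean spaces. It is injective, by \eqref{eq.sob} below, so $A=D^*D$ is invertible. Let $\Pi=1-DA^{-1}D^*$ be the orthogonal projection onto the complement of the range of $D$. With $u_\sigma=A^{-1}D^*s_\sigma$,
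\begin{equation}\label{eq.pyth}
H_{\mathrm{AO}}(u,\sigma)=\tfrac12\|Du-s_\sigma\|^2=\tfrac12\|D(u-u_\sigma)\|^2+\tfrac12\|\Pi s_\sigma\|^2 .
\end{equation}

Both observables have the form $\cos\langle g,u\rangle$ with $g:\Lambda\to\LL^*$: take the restriction to $\Lambda$ of $v_0\mathbf 1_x$ or of $v_0(\mathbf 1_y-\mathbf 1_x)$. Given any $g:\Lambda\to\LL^*$, define
\[
\epsilon=DA^{-1}g,\qquad G=\langle g,A^{-1}g\rangle=\|\epsilon\|^2 .
\]
Note that $\langle g,u_\sigma\rangle=\langle\epsilon,s_\sigma\rangle$. If $\dd\sigma=\dd\sigma'$, Lemma \ref{lem.fill}(a) gives $s_\sigma-s_{\sigma'}=Dv$ with $v$ lattice-valued. Since $\Pi Dv=0$ and $\langle\epsilon,Dv\rangle=\langle g,v\rangle\in2\pi\Z$, the formulas
\[
\eta(\dd\sigma)=\Pi s_\sigma,\qquad \theta(\dd\sigma)=\langle\epsilon,s_\sigma\rangle\ \bmod 2\pi
\]
define an additive map $\eta:\QQ\to\R^E$ and a phase $\theta$.

By \eqref{eq.pyth}, conditionally on $\sigma$ the displacement is Gaussian with mean $u_\sigma$ and covariance $(\beta A)^{-1}$. Integrating it out, we find
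\begin{equation}\label{eq.fact}
\mathbb E_{\beta,\Lambda}(\cos\langle g,u\rangle)=e^{-G/(2\beta)}\,\mu(\cos\theta),
\end{equation}
where $\mu$ is the probability measure on $\QQ$ with weights proportional to $e^{-\beta W(q)-\frac\beta2\|\eta(q)\|^2}$. The two factors in \eqref{eq.fact} are the spin wave and the dislocation contributions.

\begin{thm}\label{thm.refined}
There is an absolute constant $K$ such that, for every box $\Lambda$ and every $g:\Lambda\to\LL^*$,
\begin{equation}\label{eq.sw}
G\le K\Big(\sum_x|g(x)|\Big)^2,
\end{equation}
and, if $\beta w_0\ge K$,
\begin{equation}\label{eq.dis}
\mu(\cos\theta)\ge1-KGe^{-\beta w_0/2}.
\end{equation}
\end{thm}

This implies Theorem \ref{thm.main}. Indeed, for our two choices of $g$ we have $G\le4K|v_0|^2$. For $\beta$ large, the right side of \eqref{eq.dis} is then at least $e^{-1/\beta}$, and \eqref{eq.fact} is at least $e^{-(2K|v_0|^2+1)/\beta}$.

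\subsection{The spin wave contribution (proof of \eqref{eq.sw})}

Let $\T=\R^3/\LL^*$, with normalized measure $dk$, and let $|k|$ be the distance to $0$ in $\T$. Put $b_0=0$ and $z_i=e^{ik\cdot b_i}$. The six edge directions of $\LL$ are those of the tetrahedron with vertices $b_0,\dots,b_3$. Hence, with $\hat u(k)=\sum_xu(x)e^{ik\cdot x}$,
\[
\|Du\|^2=\int_\T\overline{\hat u(k)}\cdot\hat A(k)\hat u(k)\,dk,\qquad
\hat A(k)=\sum_{0\le i<j\le3}|z_i-z_j|^2\,(b_i-b_j)\otimes(b_i-b_j).
\]
Choose two of the points $z_0,\dots,z_3$ at maximal distance $\rho$. Then $\rho\ge\max_i|z_i-1|\ge c|k|$, and each of the other two points is at distance at least $\rho/2$ from one of the chosen ones. So the tetrahedron has a spanning tree on whose edges $|z_i-z_j|\ge\rho/2$. The three edges of a spanning tree form a basis of $\R^3$, and there are finitely many such trees. Therefore
\begin{equation}\label{eq.korn}
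\hat A(k)\ge c|k|^2\,\mathrm{Id}.
\end{equation}
Since $|k|^{-2}$ is integrable in three dimensions, the Cauchy-Schwarz inequality gives, for every $x$,
\begin{equation}\label{eq.sob}
|u(x)|^2\le\int_\T|k|^{-2}dk\int_\T|k|^2|\hat u(k)|^2dk\le K\|Du\|^2 .
\end{equation}
For $u=A^{-1}g$ we have $\|Du\|^2=G$, so $G=\langle g,u\rangle\le K\sqrt G\sum_x|g(x)|$. This proves \eqref{eq.sw}.

\subsection{The dislocation contribution (proof of \eqref{eq.dis})}

Let $\nu$ be the measure of Lemma \ref{lem.corr}, with $\alpha=\beta w_0/2$.

\medskip\noindent\emph{Step 1: removing the interaction.}
The weight $\mu(q)$ is proportional to $\nu(q)P(q)$, where
\[
P(q)=e^{-\frac\beta2\|\eta(q)\|^2}\prod_{f\in F}\lambda(q(f)),\qquad \lambda(b)=e^{\alpha|b|^2-\beta w(b)} .
\]
By \eqref{eq.w}, $\lambda$ is even, $\lambda(0)=1$ and $0\le\lambda(b)\le e^{-\alpha|b|^2}$. For $\alpha$ large we thus have $\sum_{b\ne0}\lambda(b)\le1$, and
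\[
\hat\lambda(k)=1+\sum_{b\ne0}\lambda(b)\cos(k\cdot b)
\]
is a probability density on $\T$, with $\int_\T\hat\lambda(k)e^{ik\cdot b}dk=\lambda(b)$. Let $(k_f)_{f\in F}$ be independent with this density, and let $\xi$ be an independent standard Gaussian vector in $\R^E$. The random phase
\[
\phi(q)=\sqrt\beta\,\langle\xi,\eta(q)\rangle+\sum_{f\in F}k_f\cdot q(f)
\]
satisfies $\mathbf E\,e^{i\phi(q)}=P(q)$. As $P$ is real, $P=\mathbf E\cos\phi$. Averaging Lemma \ref{lem.corr} over $\phi$, we obtain
\begin{equation}\label{eq.compare}
\mu(\cos\theta)=\frac{\nu(P\cos\theta)}{\nu(P)}\ge\nu(\cos\theta).
\end{equation}

\medskip\noindent\emph{Step 2: the Peierls estimate.}
Let $\gamma_1,\dots,\gamma_n$ be the components of $q$. By Lemma \ref{lem.fill}(b), the $2^n$ configurations $\pm\gamma_1\pm\dots\pm\gamma_n$ belong to $\QQ$, and they have the same weight under $\nu$. Averaging over the signs gives $\nu(\cos\theta)=\nu\big(\prod_j\cos\theta(\gamma_j)\big)$.

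A given $\gamma$ is a component of $q$ with probability at most $e^{-\alpha\|\gamma\|^2}$. Indeed, on this event the injective map $q\mapsto q-\gamma$ lowers $\|q\|^2$ by exactly $\|\gamma\|^2$. Since $1-\prod_ja_j\le\sum_j(1-a_j)$ for $a_j\in[-1,1]$, it follows that
\begin{equation}\label{eq.peierls}
1-\nu(\cos\theta)\le\sum_\gamma e^{-\alpha\|\gamma\|^2}\big(1-\cos\theta(\gamma)\big),
\end{equation}
where the sum runs over the non-zero $\gamma\in\QQ$ with connected support.

For each such $\gamma$, fix a slip field $\tau_\gamma$ as in Lemma \ref{lem.fill}(b). If $\|\gamma\|^2=m$, then
\begin{equation}\label{eq.loop}
1-\cos\theta(\gamma)\le\tfrac12\langle\epsilon,s_{\tau_\gamma}\rangle^2\le Km^4\sum_{e\in\supp\tau_\gamma}\epsilon(e)^2 .
\end{equation}
We now count the $\gamma$ with $\|\gamma\|^2=m$ and $\tau_\gamma(e)\ne0$, for a given edge $e$. The support of $\gamma$ contains one of the at most $Km^3$ faces within distance $Km$ of $e$. It is connected and has at most $m$ elements, so it is the range of a walk of at most $2m$ steps between adjacent faces, starting from that face. This leaves at most $Km^3K^m$ supports. Each carries at most $e^m\big(\sum_{b\in\LL}e^{-|b|^2}\big)^m$ configurations with $\|\gamma\|^2=m$. Altogether there are at most $K^m$ such $\gamma$, for a larger $K$.

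Inserting \eqref{eq.loop} into \eqref{eq.peierls}, we conclude that, for $\alpha$ larger than an absolute constant,
\begin{equation}\label{eq.nu}
1-\nu(\cos\theta)\le\sum_{e\in E}\epsilon(e)^2\sum_{m\ge1}m^4K^me^{-\alpha m}\le KGe^{-\alpha}.
\end{equation}
Together with \eqref{eq.compare}, this is \eqref{eq.dis}. Theorems \ref{thm.refined} and \ref{thm.main} are proved.\qed

\appendix

\section{Two refinements}

\subsection{The spin wave factor in the thermodynamic limit}

Besides a bound on the dislocation factor, which follows from \eqref{eq.dis}, \cite[Theorem 5.1]{GT22} identifies the limit of the spin wave factor. This can be recovered as follows. For a fixed, finitely supported $g$, the quantity $G=\max_u\big(2\langle g,u\rangle-\|Du\|^2\big)$ increases with $\Lambda$ to the supremum over all finitely supported $u$. Completing the square in Fourier space,
\[
2\langle g,u\rangle-\|Du\|^2=\int_\T\overline{\hat g}\cdot\hat A^{-1}\hat g\,dk-\int_\T\big|\hat A^{1/2}(\hat u-\hat A^{-1}\hat g)\big|^2dk .
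\]
The last integral can be made arbitrarily small: cut off $\hat A^{-1}\hat g$ near $k=0$, and approximate the result in $L^2$ by trigonometric polynomials. With $J(k)=v_0\cdot\hat A(k)^{-1}v_0$, the limits of $G$ for the two observables are therefore
\[
C_0=\int_\T J(k)\,dk\qquad\text{and}\qquad 2C_0-2\int_\T J(k)\,e^{ik\cdot(x-y)}\,dk .
\]
By \eqref{eq.korn} and $|\nabla\hat A(k)|\le K|k|$, we have $J=O(|k|^{-2})$ and $\nabla J=O(|k|^{-3})$. Shifting $k$ by $h=\pi(x-y)/|x-y|^2$ reverses the sign of the exponential. So the oscillatory integral is bounded by $\frac12\int_\T|J(k+h)-J(k)|\,dk=O(|h|\log|h|^{-1})$ as $h\to0$. The spin wave factors thus converge to
\[
e^{-C_0/(2\beta)}\qquad\text{and}\qquad e^{-C_0/\beta}\Big(1+O\Big(\frac{\log|x-y|}{|x-y|}\Big)\Big).
\]

\subsection{Uniformity of $\beta_0$ in $v_0$}

The threshold in Theorem \ref{thm.main} can be chosen to depend on $w_0$ alone. By Poisson summation $\nu(\cos\theta)>0$ for every phase, and by \cite[Corollary 2.2]{RS17} any two phases satisfy
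\[
\nu(\cos\theta)^2\,\nu(\cos\phi)^2\le\nu(\cos(\theta+\phi))\,\nu(\cos(\theta-\phi))\le\nu(\cos(\theta+\phi)).
\]
The phase $\theta$ depends additively on $g$. Our two choices of $g$ are sums of at most $n=n(v_0)$ terms $\pm v\mathbf 1_z$, with $v$ in a fixed basis of $\LL^*$. Apply \eqref{eq.sw} and \eqref{eq.nu} to each term. By induction on $n$ and \eqref{eq.compare}, we get $\mu(\cos\theta)\ge(1-Ke^{-\alpha})^{4^n}$ as soon as $\alpha$ exceeds an absolute constant.

\end{document}
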